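\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tX}{\widetilde X}
\newcommand{\oX}{\overline X}
\newcommand{\ob}{\overline b}

\begin{document}

\title{Directed Chain Stochastic Differential Equations with Measurable Drift:\\ The Sharp Rate of Particle Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study diffusions on a directed cycle that interact both with a neighbor and with the empirical measure, together with the directed chain equation of Detering, Fouque \& Ichiba that describes their limit. We remove the Lipschitz hypothesis from this theory. For measurable drifts of linear growth, the equation is well posed when the initial law has a second moment, and no lower moment suffices. For sub-Gaussian initial laws, the paths of $k$ consecutive particles out of $n$ are within relative entropy $C(k/n)^2$ of their limit, which is in general not a product measure. This holds on every finite horizon and is sharp in both $k$ and $n$. For a class containing all Lipschitz and all bounded drifts, the same rate holds in the R\'enyi divergence of any finite order once $k/n$ is small.
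\end{abstract}

\noindent{\it Key Words and Phrases:} Directed chain, McKean--Vlasov equation, measurable drift, relative entropy, R\'enyi divergence, cavity method.

\smallskip
\noindent{\it AMS 2020 Subject Classifications:} Primary 60H10; secondary 60K35, 60J05.

\section{Introduction}

Place $n$ particles on a directed cycle, fix a weight $u\in[0,1]$, and let the particles move according to
\begin{equation}\label{eq:intro}
\dd X^i_t=\Big(u\,\widetilde b(t,X^i_t,X^{i+1}_t)+\frac{1-u}{n}\sum_{j=1}^n\widetilde b(t,X^i_t,X^j_t)\Big)\dd t+\dd W^i_t,\qquad i=1,\dots,n .
\end{equation}
Here $X^{n+1}\equiv X^1$, the $W^i$ are independent Brownian motions, and the initial values are independent with common law $\theta$. Detering, Fouque \& Ichiba (2020), cited below as DFI, identified the limit as $n\to\infty$. It is a \emph{directed chain equation}: a representative particle is driven by its own law and by a neighbor that is required to have the same law. Neighbors remain dependent in the limit when $u>0$.

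For Lipschitz $\widetilde b$, DFI prove that the limit equation is well posed (their Proposition 2.1) and that the empirical measures converge, without a rate (Propositions 3.1--3.2). Their Proposition 3.3 gives a pathwise error of order $n^{-1/2}$ per particle. It requires $\widetilde b(t,x,y)m_t(x)/m_t(y)$ to be Lipschitz, where $m_t$ is the density of the solution, and this fails already for $\widetilde b(t,x,y)=y-x$ with Gaussian marginals.

\bigskip
\noindent{\bf Questions.} Does the directed chain equation need any continuity of the drift? How far is a block of $k$ consecutive particles of \eqref{eq:intro} from the corresponding block of the infinite chain?
\bigskip

We show that measurability and linear growth are enough. Let $P^{n,k}$ and $Q^k$ be the laws of $k$ consecutive paths on the cycle and on the chain. Our main result, Proposition \ref{prop:main}, states that for sub-Gaussian $\theta$
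\begin{equation}\label{eq:introrate}
H(P^{n,k}\,|\,Q^k)\le C\,\frac{k^2}{n^2},\qquad \|P^{n,k}-Q^k\|_{\TV}\le C\,\frac kn,\qquad 1\le k\le n,
\end{equation}
where $H$ denotes relative entropy. Under a mild further condition, the density $\dd P^{n,k}/\dd Q^k$ is within $C_qk/n$ of one in every $L^q$, $q<\infty$, for small $k/n$.

For $u=0$ the rate \eqref{eq:introrate} was discovered by Lacker (2023). That work, and the extensions of it that we know, compare the particles with a \emph{product} measure, so they do not cover $u>0$. Even for $u=0$ we obtain the rate for a larger class of drifts of linear growth, and we extend the $\chi^2$ bound of Hess-Childs \& Rowan (2025) to all orders, to unbounded drifts and to $k$ proportional to $n$. Remarks \ref{rem:wp} and \ref{rem:poc} give the detailed comparison.

We do not use a hierarchy of marginal equations. We regard the limit as a Markov chain in the particle index, with values in path space, and show that distant parts of it decouple in every $L^q$. We then switch off the fluctuation of the mean field on an interval of particles, the \emph{cavity}, and expand the Girsanov density to first order. Enlarging the cavity one step at a time gives a series whose terms decay geometrically.

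Section \ref{sec:wp} treats existence and uniqueness. Section \ref{sec:particles} proves \eqref{eq:introrate}, gives a law of large numbers with Gaussian tails, and removes the density conditions from the pathwise estimate of DFI. Section \ref{sec:sharp} shows that the rate and the second moment condition are optimal. Three lemmas are proved in the appendix.

\section{Directed chain stochastic equation with measurable drift}\label{sec:wp}

Fix $T<\infty$ and let $E=C([0,T],\R^d)$. Write $\|x\|_t=\sup_{s\le t}|x_s|$, $\br x_t=1+\|x\|_t$ and $\br x=\br x_T$. Throughout, $a,b:[0,T]\times E\times E\to\R^d$ are Borel functionals that are non-anticipative (at time $t$ they depend only on the paths up to $t$) and satisfy, for some $L>0$,
\begin{equation}\label{eq:growth}
|a(t,x,y)|+|b(t,x,y)|\le L\,(1+\|x\|_t+\|y\|_t).
\end{equation}
The model \eqref{eq:intro} has $a=u\widetilde b(t,x_t,y_t)$ and $b=(1-u)\widetilde b(t,x_t,y_t)$. For a law $m$ on $E$ write $m(f)=\int f\,\dd m$ and $b(t,x,m)=\int b(t,x,y)\,m(\dd y)$. The directed chain equation is
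\begin{equation}\label{eq:chain}
\dd X_t=\big(a(t,X,\tX)+b(t,X,\mu)\big)\dd t+\dd B_t,\qquad \mathrm{Law}(X)=\mathrm{Law}(\tX)=\mu .
\end{equation}
In a \emph{weak solution}, $X$ is adapted to a filtration $(\mathcal F_t)$, $B$ is an $(\mathcal F_t)$-Brownian motion, and $\E\|X\|_T<\infty$. The neighbor is an exogenous input: the whole path $\tX$ is $\mathcal F_0$-measurable and independent of $X_0\sim\theta$.

We use the following standard consequence of Girsanov's theorem (Karatzas \& Shreve (1991), Corollary 3.5.16 and Propositions 5.3.6 and 5.3.10).
\begin{itemize}
\item[(G)] A finite-dimensional equation $\dd Y=\phi(t,Y)\dd t+\dd B$ with non-anticipative drift of linear growth has, for each initial law, a weak solution whose law $P_\phi$ is unique and equivalent to Wiener measure with that initial law. For two such drifts, $\dd P_{\phi'}/\dd P_\phi$ is the stochastic exponential of $\int(\phi'-\phi)\cdot\dd B$, and $H(P_{\phi'}|P_\phi)=\frac12\E_{\phi'}\int|\phi'-\phi|^2\dd t$ whenever the right side is finite.
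\end{itemize}
We set $\|P-P'\|_{\TV}=\sup_A|P(A)-P'(A)|$. The Bretagnolle--Huber inequality and the comparison of Hellinger distance with entropy (Tsybakov (2009), Section 2.4) give
\begin{equation}\label{eq:info}
\|P-P'\|_{\TV}\le1-\tfrac12e^{-H(P|P')},\qquad |P(g)-P'(g)|^2\le2\big(P(g^2)+P'(g^2)\big)H(P|P').
\end{equation}

\begin{prop}\label{prop:wp}
Assume \eqref{eq:growth} and $\int|x|^2\theta(\dd x)<\infty$. Then \eqref{eq:chain} has a weak solution, and the law of $(X,\tX,B)$ is unique.
\end{prop}

\begin{proof}
For $y\in E$ and a law $m$ with finite first moment, let $K_m(y,\cdot)$ be the law of the solution of
\[
\dd X_t=\big(a(t,X,y)+b(t,X,m)\big)\dd t+\dd B_t,\qquad X_0\sim\theta .
\]
By (G) this defines a Markov kernel on $E$. Conditioning on $\tX$ shows that the possible laws of $(\tX,X)$ in \eqref{eq:chain} are exactly the measures $\mu(\dd y)K_\mu(y,\dd x)$ with $\mu K_\mu=\mu$. Since $B$ is a function of $(\tX,X)$, it suffices to show that there is exactly one such $\mu$.

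\smallskip\noindent\emph{Step 1: moments.}
Let $V(x)=\sup_{t\le T}e^{-6Lt}|x_t|$. Since $\|x\|_s\le e^{6Ls}V(x)$, condition \eqref{eq:growth} gives
$V(X)\le|X_0|+\|B\|_T+2LT+\frac16(2V(X)+V(y)+m(V))$. That is,
\begin{equation}\label{eq:V}
V(X)\le\xi+\tfrac14V(y)+\tfrac14m(V),\qquad \xi:=\tfrac32\big(|X_0|+\|B\|_T+2LT\big).
\end{equation}
Put $R_0=2\E\xi$ and $\mathcal M=\{m:m(V)\le R_0\}$. By \eqref{eq:V}, every solution has $\mu\in\mathcal M$. For $m\in\mathcal M$,
\begin{equation}\label{eq:lyap}
K_mV\le\tfrac14V+\tfrac34R_0,\qquad K_mV^2\le\tfrac18V^2+C .
\end{equation}
All constants below are uniform over $\mathcal M$. Define
\[
D_t(m,m')=\sup\big\{|m(f)-m'(f)|:\ |f|\le\br\cdot_t,\ f\text{ depends only on the path up to }t\big\}.
\]
The weighted variation distance $D_T$ makes $\mathcal M$ a complete metric space.

\smallskip\noindent\emph{Step 2: ergodicity of $K_m$.}
We follow the proof of Harris' theorem by Hairer \& Mattingly (2011). By (G) and \eqref{eq:lyap}, $H(K_m(y,\cdot)|K_m(y',\cdot))\le C(\br y^2+\br{y'}^2)$. By \eqref{eq:info} there is therefore $\alpha\in(0,1)$ such that $\|K_m(y,\cdot)-K_m(y',\cdot)\|_{\TV}\le1-\alpha$ whenever $w:=V(y)+V(y')\le8R_0$. Let $\varepsilon=\alpha/(2R_0)$ and
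\[
[f]=\sup_{y\ne y'}\frac{|f(y)-f(y')|}{2+\varepsilon V(y)+\varepsilon V(y')}.
\]
A maximal coupling gives
\[
|K_mf(y)-K_mf(y')|\le[f]\big(2\|K_m(y,\cdot)-K_m(y',\cdot)\|_{\TV}+\varepsilon w/4+2\varepsilon R_0\big).
\]
The last factor is at most $2-\alpha+\varepsilon w/4$ if $w\le8R_0$, and at most $2+\varepsilon w/2$ otherwise. Hence $[K_mf]\le\lambda[f]$ for some $\lambda<1$.

It follows that $D_T(\pi K_m^r,\pi'K_m^r)\le C\lambda^r(1+\pi(V)+\pi'(V))$ for all laws $\pi,\pi'$. Thus $\delta_0K_m^r$ converges in $D_T$ to an invariant law $\pi_m$, the only one with a finite first moment. By \eqref{eq:lyap}, $\pi_m\in\mathcal M$ and $\pi_m(V^2)\le C$. Moreover,
\begin{equation}\label{eq:harris}
|K_m^rf(y)-\pi_m(f)|\le C\lambda^r\br y\qquad\text{if }|f|\le\br\cdot .
\end{equation}

\smallskip\noindent\emph{Step 3: the fixed point.}
Take $f$ as in the definition of $D_t$ and set $g=\sum_{r\ge0}(K_m^rf-\pi_m(f))$. Then $|g|\le C\br\cdot$ and $g-K_mg=f-\pi_m(f)$. As $a$ is non-anticipative, $g$ depends only on the path up to $t$. For $m'\in\mathcal M$, invariance of $\pi_{m'}$ yields
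\[
\pi_{m'}(f)-\pi_m(f)=\int\big(K_{m'}g(y)-K_mg(y)\big)\,\pi_{m'}(\dd y).
\]
We have $|b(s,x,m)-b(s,x,m')|\le L\br xD_s(m,m')$. Applying (G) and \eqref{eq:info} on $[0,t]$, we bound the integrand by $C\br y^2(\int_0^tD_s(m,m')^2\dd s)^{1/2}$. Therefore
\[
D_t(\pi_m,\pi_{m'})^2\le C\int_0^tD_s(m,m')^2\,\dd s,\qquad 0\le t\le T .
\]
Some iterate of $m\mapsto\pi_m$ is then a contraction of $(\mathcal M,D_T)$, so this map has a unique fixed point.
\end{proof}

\begin{remark}[Earlier well-posedness results]\label{rem:wp}
For Lipschitz drifts, $X$ is a functional of the independent inputs $(X_0,\tX,B)$, and our solution is the one constructed by DFI. In that case a first moment suffices, whereas under \eqref{eq:growth} alone it does not (Proposition \ref{prop:nonunique}). Ichiba \& Min (2024) allow a diffusion coefficient but keep the Lipschitz condition. Lacker, Ramanan \& Wu (2021) prove weak existence for locally interacting systems with drifts of linear growth, without a mean-field term. For $a=0$, well-posedness under linear growth is due to Han (2022a), under an exponential moment assumption on $\theta$. Weighted variation distances were used for McKean--Vlasov equations by Mehri \& Stannat (2019), among others. \hfill$\square$
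\end{remark}

\section{Particle system approximation at the sharp rate}\label{sec:particles}

For $n\ge2$ consider
\begin{equation}\label{eq:ring}
\dd X^i_t=\Big(a(t,X^i,X^{i+1})+\frac1n\sum_{j=1}^nb(t,X^i,X^j)\Big)\dd t+\dd W^i_t,\qquad i\in[n]:=\{1,\dots,n\},
\end{equation}
with indices modulo $n$ and initial law $\theta^{\otimes n}$. By (G) its law is unique, and hence invariant under rotations. Let $P^{n,k}$ be the law of $(X^1,\dots,X^k)$ on $E^k$.

Let $\mu$ be the law found in Proposition \ref{prop:wp} and put $K=K_\mu$. The infinite chain is the stationary law $Q$ on $E^{\mathbb Z}$ under which each $X^i$ has law $\mu$, and has conditional law $K(X^{i+1},\cdot)$ given $(X^j)_{j>i}$. Let $Q^k$ be its marginal on $k$ consecutive sites, so that $Q^2$ is the law of the pair in \eqref{eq:chain}. Under $Q$,
\[
B^i_t:=X^i_t-X^i_0-\int_0^t\big(a(s,X^i,X^{i+1})+b(s,X^i,\mu)\big)\dd s
\]
is a Brownian motion, and $(X^i_0,B^i)$ is independent of $(X^j)_{j>i}$. In particular these pairs are i.i.d. We write $\ob(t,x,y)=b(t,x,y)-b(t,x,\mu)$.

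\begin{prop}\label{prop:main}
Assume \eqref{eq:growth} and $\int e^{\delta_0|x|^2}\theta(\dd x)<\infty$ for some $\delta_0>0$.

\noindent{\rm(i)} There is $C=C(d,L,T,\theta)$ such that, for all $1\le k\le n$,
\[
2\|P^{n,k}-Q^k\|_{\TV}^2\le H(P^{n,k}\,|\,Q^k)\le C\,\frac{k^2}{n^2}.
\]
{\rm(ii)} Suppose also that
\begin{equation}\label{eq:osc}
|b(t,x,y)-b(t,x,y')|\le L\,(1+\|y\|_t+\|y'\|_t),
\end{equation}
which holds, after enlarging $L$, if $b$ is Lipschitz or bounded. Then for every $q\in[1,\infty)$ there are $\varepsilon_q>0$ and $C_q<\infty$ such that
\[
\Big\|\frac{\dd P^{n,k}}{\dd Q^k}-1\Big\|_{L^q(Q^k)}\le C_q\,\frac kn,\qquad 1\le k\le\varepsilon_qn .
\]
\end{prop}

\begin{proof}
The first inequality in (i) is Pinsker's. In the rest of the proof, the $X^j$ are the coordinates of $E^{\mathbb Z}$, indices are \emph{not} reduced modulo $n$, and expectations and norms refer to $Q$. Intervals are intervals of integers. We write $X^J=(X^j)_{j\in J}$, and $Q_J$ for its law. The symbol $\tX$ now denotes an independent copy of the whole chain, and expressions involving it are evaluated under $\widehat Q=Q\otimes Q$. For $\alpha=1,2$, let $\|Y\|_{\psi_\alpha}=\inf\{s>0:\E e^{|Y/s|^\alpha}\le2\}$. Constants may depend on $d,L,T,\theta$ and on integrability exponents, but never on $n$, on times or on index sets.

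The following three lemmas are proved in the appendix.

\begin{lm}\label{lm:conc}
{\rm(a)} There is $\delta>0$ such that $\E\exp(\delta\sum_{j\in J}\br{X^j}^2)\le e^{C|J|}$ for every finite $J$.

\noindent{\rm(b)} If $J$ is a finite interval and $|f|\le\br\cdot$, then $\|\sum_{j\in J}(f(X^j)-\mu(f))\|_{\psi_2}\le C\sqrt{|J|}$.
\end{lm}

\begin{lm}\label{lm:mix}
For each $q\in[1,\infty)$ there are an integer $r_q\ge1$ and constants $c_q,C_q>0$ with the following property. If $I$ is a finite interval and $O$ is a finite set at distance at least $r\ge r_q$ from $I$, then $\kappa=\dd Q_{I\cup O}/\dd(Q_I\otimes Q_O)$ satisfies
\[
\|\kappa-1\|_{L^q(Q_I\otimes Q_O)}\le C_qe^{-c_qr}.
\]
\end{lm}

For $J\subset[n]$ write $J^c=[n]\setminus J$, and define the fluctuation of the mean field produced by $J$ as
\[
\Delta_J(t,x)=\frac1n\sum_{j\in J}\ob(t,x,X^j).
\]
Fix $\tau\in[0,T]$. Time integrals run over $[0,\tau]$, and we often omit the argument $t$. For a possibly empty interval $S\subset[n]$, the cavity, define $h^S=(h^{S,i})_{i\in[n]}$ and $Z^S$ by
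\begin{align*}
h^{S,i}&=\mathbf 1_{\{i\notin S\}}\Delta_{S^c}(X^i)+\mathbf 1_{\{i=n\}}\big(a(X^n,X^1)-a(X^n,X^{n+1})\big),\\
Z^S&=\exp\Big(\int h^S\cdot\dd B-\frac12\int|h^S|^2\dd t\Big),\qquad B=(B^i)_{i\in[n]}.
\end{align*}
We use the filtration of $X^{[n]}$, enlarged at time $0$ by the path $X^{n+1}$. Conditionally on $X^{n+1}$, fact (G) applies. It shows that $\E Z^S=1$ and that $W^S:=B-\int_0^\cdot h^S\dd t$ is a Brownian motion on $[0,\tau]$ under $Z^SQ$. It also shows that, under $Z^\emptyset Q$, the process $X^{[n]}$ has the law of \eqref{eq:ring} up to time $\tau$.

\begin{lm}\label{lm:global}
{\rm(a)} Let $J\subset[n]$ be a union of at most two intervals, and let $x$ be either a fixed path or one of the $X^i$. Then $\|\Delta_J(t,x)/\br x\|_{\psi_2}\le C\sqrt{|J|}/n$. Under \eqref{eq:osc} the same holds without the division by $\br x$.

\noindent{\rm(b)} We have $\||h^S_t|\|_{\psi_2}\le C$. There is $p\in(1,2)$, independent of $n,S,\tau$, such that $\|Z^S\|_{p^2}\le C$.
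\end{lm}

Fix $q\ge p':=p/(p-1)>2$. Put $r_*=r_{2q}$ and $\ell=\lfloor n/10\rfloor$. Until Step 5 we assume $n\ge20r_*$ and $k\le n/2$. Let $\nu=P^{n,1}$ and
\[
\beta=\Big(\int_0^\tau D_t(\nu,\mu)^2\dd t\Big)^{1/2},\qquad \eta_S=\frac{|S|}n+\beta\sqrt{|S|}.
\]
The one-particle error $\beta$ is finite by Lemma \ref{lm:global}(b), and is estimated in Step 5.

We write $\cO(\eta)$ for a random variable whose $L^s$ norm is at most $C_s\eta$ for every $s<\infty$. If $\phi$ is progressive and $|\phi_t|=\cO(\eta)$ uniformly in $t$, then $\int\phi\cdot\dd B=\cO(\eta)$ by the Burkholder--Davis--Gundy inequality. Since $|h^S|=\cO(1)$, also $\int\phi\cdot\dd W^S=\cO(\eta)$.

\smallskip\noindent\emph{Step 1: comparison of two cavities.}
For intervals $S\subset S'$,
\begin{equation}\label{eq:hdiff}
|h^S-h^{S'}|^2=\sum_{i\in S'\setminus S}|\Delta_{S^c}(X^i)|^2+\sum_{i\in(S')^c}|\Delta_{S'\setminus S}(X^i)|^2 .
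\end{equation}
Put $\epsilon=(|S'\setminus S|/n)^{1/2}$. Lemma \ref{lm:global} and the inequality $|e^y-e^z|\le(e^y+e^z)|y-z|$ give
\begin{equation}\label{eq:compare}
|h^S-h^{S'}|=\cO(\epsilon),\qquad\log(Z^S/Z^{S'})=\cO(\epsilon),\qquad|Z^S-Z^{S'}|\le(Z^S+Z^{S'})\,\cO(\epsilon).
\end{equation}

\smallskip\noindent\emph{Step 2: first-order expansion.}
For a nonempty interval $S=[i_0,i_1]$ let $S(r)=[i_0-r,i_1+r]$, and suppose $S(\ell)\subset[2,n-1]$. For $0\le r\le\ell$ define
\begin{equation}\label{eq:Mr}
M_r=\sum_{i\in S}\int\Delta_{S(r)^c}(X^i)\cdot\dd B^i+\sum_{i\in S(r)^c}\int\Delta_S(X^i)\cdot\dd W^{S(r),i}.
\end{equation}
With $\partial=S(r+1)\setminus S(r)$, a set of two sites, we have for $r<\ell$
\begin{align*}
M_r-M_{r+1}={}&\sum_{i\in S}\int\Delta_\partial(X^i)\cdot\dd B^i+\sum_{i\in\partial}\int\Delta_S(X^i)\cdot\dd W^{S(r),i}\\
&+\sum_{i\in S(r+1)^c}\int\Delta_S(X^i)\cdot\big(h^{S(r+1),i}-h^{S(r),i}\big)\dd t .
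\end{align*}
Apply Lemma \ref{lm:global}(a) to each term, using the Cauchy--Schwarz inequality and \eqref{eq:compare} in the last sum. Uniformly in $r$, this gives
\begin{equation}\label{eq:Msize}
M_r=\cO\big(\sqrt{|S|/n}\big),\qquad M_r-M_{r+1}=\cO\big(\sqrt{|S|}/n\big).
\end{equation}
Now $F:=\log(Z^\emptyset/Z^S)=\int(h^\emptyset-h^S)\cdot\dd W^S-\frac12\int|h^\emptyset-h^S|^2\dd t$. As $W^{S,i}=B^i$ for $i\in S$,
\[
F=M_0+\sum_{i\in S}\int\Delta_S(X^i)\cdot\dd B^i-\frac12\int|h^\emptyset-h^S|^2\dd t=M_{r_*}+\cO(|S|/n).
\]
Set $U_r=Z^{S(r)}M_r$. Then
\[
Z^\emptyset-Z^S-U_{r_*}=Z^S(e^F-1-F)+Z^S(F-M_{r_*})+(Z^S-Z^{S(r_*)})M_{r_*}.
\]
Since $|e^F-1-F|\le(1+e^F)F^2$, we obtain
\begin{equation}\label{eq:expand}
|Z^\emptyset-Z^S-U_{r_*}|\le\big(Z^\emptyset+Z^S+Z^{S(r_*)}\big)R,\qquad 0\le R=\cO(|S|/n).
\end{equation}

\smallskip\noindent\emph{Step 3: conditioning the first-order term.}
Let $I=I_S=[i_0,i_1+1]$. The bound \eqref{eq:Msize} on $M_{r_*}$ is only of order $\sqrt{|S|/n}$. We claim that conditioning improves it:
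\begin{equation}\label{eq:first}
\big\|\E[U_{r_*}\,|\,X^I]\big\|_q\le C\eta_S .
\end{equation}
For $1\le r\le\ell$ let $O_r=[1,i_0-r]\cup[i_1+r+1,n+1]$, a set at distance $r$ from $I$. The density $Z^{S(r)}$ and the processes $W^{S(r),i}$, $i\in S(r)^c$, are functions of $X^{O_r}$. The processes $X^i,B^i$, $i\in S$, are functions of $X^I$. Hence $M_r$ and $U_r$ are functions of $(X^I,X^{O_r})$.

Let $\widetilde M_r$ be given by \eqref{eq:Mr} with the $X^i$ and $B^i$, $i\in S$, taken from the copy $\tX$, including inside $\Delta_S$. Both $Q_{I\cup O_r}$ and $Q_I\otimes Q_{O_r}$ are equivalent to a product of Wiener measures, and stochastic integrals are unchanged by an equivalent change of measure. Therefore $U_r(\tX^I,X^{O_r})=Z^{S(r)}\widetilde M_r$. The bounds \eqref{eq:Msize} also hold for $\widetilde M_r$, by independence and the fixed-path case of Lemma \ref{lm:global}(a). Together with \eqref{eq:compare}, they give
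\begin{equation}\label{eq:Udiff}
\begin{split}
|(U_r-U_{r+1})(\tX^I,X^{O_r})|&\le\big(Z^{S(r)}+Z^{S(r+1)}\big)\,\cO\big(\sqrt{|S|}/n\big),\\
|U_\ell(\tX^I,X^{O_\ell})|&\le Z^{S(\ell)}\,\cO(1).
\end{split}
\end{equation}

For a function $U$ of $(X^I,X^{O_r})$ with $r\ge r_*$, consider the linear operation
\[
\mathcal TU(x):=\E[U\,|\,X^I=x]-\E[U(x,X^{O_r})]=\E\big[U(x,X^{O_r})\,(\kappa(x,X^{O_r})-1)\big].
\]
Suppose $|U(\tX^I,X^{O_r})|\le Z\,Y$, where $Z$ is a function of $X$ alone. H\"older's inequality in $X$, followed by integration in $x$, gives
\[
\|\mathcal TU\|_{L^q(Q_I)}\le\|Z\|_p\,\|Y(\kappa-1)\|_{L^q(\widehat Q)}\le Ce^{-cr}\|Z\|_p\|Y\|_{2q},
\]
by Lemma \ref{lm:mix}. Write $U_{r_*}=\sum_{r=r_*}^{\ell-1}(U_r-U_{r+1})+U_\ell$ and use \eqref{eq:Udiff}. We find
\begin{equation}\label{eq:TU}
\|\mathcal TU_{r_*}\|_{L^q(Q_I)}\le C\sqrt{|S|}/n+Ce^{-c\ell}\le C\eta_S .
\end{equation}

It remains to estimate $\widehat\E[Z^{S'}\widetilde M_{r_*}\,|\,\tX]$, where $S'=S(r_*)$. Under $Z^{S'}\widehat Q$ and given $\tX$, the process $W^{S'}$ is a Brownian motion. The second sum in $\widetilde M_{r_*}$ has square integrable integrands, so it contributes zero. By the stochastic Fubini theorem, the first sum contributes
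\begin{equation}\label{eq:mean}
\sum_{i\in S}\int e(t,\tX^i)\cdot\dd\widetilde B^i_t,\qquad e(t,x):=\E\big[Z^{S'}\Delta_{(S')^c}(t,x)\big].
\end{equation}
Rotation invariance of \eqref{eq:ring} gives $\E[Z^\emptyset\Delta_{[n]}(t,x)]=b(t,x,\nu)-b(t,x,\mu)$ for $t\le\tau$. Hence
\[
e(t,x)=b(t,x,\nu)-b(t,x,\mu)+\E\big[(Z^{S'}-Z^\emptyset)\Delta_{(S')^c}(t,x)\big]-\E\big[Z^\emptyset\Delta_{S'}(t,x)\big].
\]
By \eqref{eq:compare} and Lemma \ref{lm:global}, $|e(t,x)|\le C\br x\big(D_t(\nu,\mu)+\sqrt{|S|}/n\big)$. The Burkholder--Davis--Gundy inequality now bounds the $L^q$ norm of the sum in \eqref{eq:mean} by $C\eta_S$. With \eqref{eq:TU}, this proves \eqref{eq:first}.

Combining \eqref{eq:expand}, \eqref{eq:first} and the $L^{p^2}$ bound on the densities, we also get
\begin{equation}\label{eq:cavityp}
\big\|\E[Z^\emptyset-Z^S\,|\,X^{I_S}]\big\|_p\le C\eta_S .
\end{equation}

\smallskip\noindent\emph{Step 4: growing the cavity.}
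Since $k+4\ell\le n-2$, there is an interval $v$ of length $k$ with $v(2\ell)\subset[2,n-1]$. Steps 2 and 3 then apply to every $S=v(r)$, $r\le\ell$. Let $\rho=\E[Z^\emptyset\,|\,X^v]$, and decompose
\begin{equation}\label{eq:tele}
\rho-1=\E[Z^\emptyset-Z^{v(r_*)}|X^v]+\sum_{r=r_*}^{\ell-1}\E[Z^{v(r)}-Z^{v(r+1)}|X^v]+\E[Z^{v(\ell)}-1|X^v].
\end{equation}
Suppose $g$ is a centered function of finitely many sites at distance at least $r\ge r_*$ from $v$. Then $\E[g|X^v=x]=\E[g\cdot(\kappa(x,\cdot)-1)]$, and Lemma \ref{lm:mix} gives
\begin{equation}\label{eq:hyper}
\|\E[g\,|\,X^v]\|_q\le Ce^{-cr}\|g\|_p .
\end{equation}
So the last term of \eqref{eq:tele} has $L^q$ norm at most $Ce^{-c\ell}\le C/n$.

For the middle terms let $g_r=\E[Z^{v(r)}-Z^{v(r+1)}\,|\,X^{I_{v(r)}}]$, which is centered. Neither density depends on the interior sites of $I_{v(r)}$. By the Markov property of $Q$, $g_r$ therefore depends only on the two endpoints of $I_{v(r)}$, which are at distance at least $r$ from $v$. Applying \eqref{eq:cavityp} to $v(r)$ and to $v(r+1)$ gives $\|g_r\|_p\le Cr\eta_v$. By \eqref{eq:hyper}, the sum in \eqref{eq:tele} has $L^q$ norm at most $C\sum_rre^{-cr}\eta_v\le C\eta_v$.

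For the first term of \eqref{eq:tele}, take $S=v(r_*)$, with $F$ and $R$ as in Step 2. The contribution of $U_{r_*}$ is bounded by \eqref{eq:first}. To treat the remainder in \eqref{eq:expand}, let $Z$ be $Z^S$ or $Z^{S(r_*)}$. It depends only on sites at distance at least $r_*$ from $v$. Thus $\E[Z^p|X^v=x]\le\|Z\|_{p^2}^p\|\kappa(x,\cdot)\|_{p'}$, which is bounded in $L^{2q}(Q_v)$. The conditional H\"older inequality then gives, for every $Y\ge0$,
\begin{equation}\label{eq:ZY}
\|\E[ZY|X^v]\|_q\le\big\|\E[Z^p|X^v]^{1/p}\big\|_{2q}\,\big\|\E[Y^{p'}|X^v]^{1/p'}\big\|_{2q}\le C\|Y\|_{2q}.
\end{equation}
Finally, $Z^\emptyset\le eZ^S+Z^\emptyset\mathbf 1_{\{F>1\}}$. Altogether,
\begin{equation}\label{eq:split}
|\rho-1|\le\rho_1+\rho_2,\qquad\rho_1\ge0,\quad\|\rho_1\|_q\le C\eta_v,\qquad\rho_2:=\E\big[Z^\emptyset R\,\mathbf 1_{\{F>1\}}\,\big|\,X^v\big].
\end{equation}
Because $R\,\mathbf 1_{\{F>1\}}\le RF^2=\cO(k^2/n^2)$, we have $\|\rho_2\|_p\le Ck^2/n^2$.

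\smallskip\noindent\emph{Step 5: conclusion.}
First take $k=1$. For $f$ as in the definition of $D_\tau$, we have $\nu(f)-\mu(f)=\E[(\rho-1)f(X^v)]$. Hence, by \eqref{eq:split},
\[
D_\tau(\nu,\mu)^2\le C\|\rho-1\|_p^2\le\frac C{n^2}+C\int_0^\tau D_t(\nu,\mu)^2\dd t,\qquad0\le\tau\le T .
\]
Gronwall's lemma gives $\beta\le C/n$. Consequently $\eta_v\le Ck/n$ for every $k$.

From now on take $\tau=T$. By rotation invariance and stationarity, $\rho$ is the density $\dd P^{n,k}/\dd Q^k$ evaluated at $X^v$. For $z\ge0$ we have $z\log z-z+1\le C\min(|z-1|^2,|z-1|^p)$. Use the first bound where $\rho_1\ge\rho_2$ and the second elsewhere. With $q=p'$ this yields
\[
H(P^{n,k}|Q^k)\le C\,\E[\rho_1^2+\rho_2^p]\le Ck^2/n^2 .
\]
If $k>n/2$ or $n<20r_*$, then $k/n$ is bounded below, and $H(P^{n,k}|Q^k)\le\E[Z^\emptyset\log Z^\emptyset]\le C$ by Lemma \ref{lm:global}(b). This proves (i).

For (ii) it is enough to consider $q\ge p'$. If $\varepsilon_q$ is small, then $1\le k\le\varepsilon_qn$ implies $n\ge20r_*$ and $k\le n/2$. With $S=v(r_*)$, let
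\[
N=\int(h^\emptyset-h^S)\cdot\dd B,\qquad A=\int|h^\emptyset-h^S|^2\dd t,\qquad A'=\int|h^S|^2\dd t .
\]
Then $F\le N+\sqrt{AA'}$, and $\E e^{sN}\le(\E e^{2s^2A})^{1/2}$ for every $s$. Under \eqref{eq:osc}, identity \eqref{eq:hdiff} and Lemma \ref{lm:global} give $\|A\|_{\psi_1}\le Ck/n$ and $\|A'\|_{\psi_1}\le C$, so $\|\sqrt{AA'}\|_{\psi_1}\le C\sqrt{k/n}$. Hence $\|e^F\|_{4q}\le C$ once $\varepsilon_q$ is small enough. Since $Z^\emptyset=Z^Se^F$, inequality \eqref{eq:ZY} with $Y=e^FR$ gives $\|\rho_2\|_q\le Ck/n$. Now (ii) follows from \eqref{eq:split}.
\end{proof}

\begin{remark}[R\'enyi divergences and bounded drifts]\label{rem:renyi}
For $q\ge2$ and $z\ge0$ we have $z^q-1-q(z-1)\le C_q(|z-1|^2+|z-1|^q)$. So (ii) bounds the R\'enyi divergence $(q-1)^{-1}\log\E\rho^q$ by $C_qk^2/n^2$.

If $a$ and $b$ are bounded, Propositions \ref{prop:wp} and \ref{prop:main} hold for \emph{every} $\theta$, with no moment required of the solution. Indeed, the injective map $x\mapsto x-x_0+x_0/(1+|x_0|)$ turns the model into one with bounded non-anticipative coefficients and bounded initial values. \hfill$\square$
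\end{remark}

\begin{remark}[Sharp propagation of chaos]\label{rem:poc}
If $a$ does not depend on the neighbor, then $Q^k=\mu^{\otimes k}$, and we can compare with the mean-field literature.

Lacker (2023) proves the bound in (i) when $\ob(t,x,\cdot)$ is sub-Gaussian under $\mu$ \emph{uniformly in $x$}. This excludes, for example, $b=x_t\,\mathrm{sgn}(y_t)$. Under linear growth alone, the earlier quantitative result known to us is the entropy bound $O(k/n)$ on a short horizon in Han (2022b).

Hess-Childs \& Rowan (2025) prove (ii) with $q=2$ for bounded interactions, fixed-time marginals and $k\le cn^{2/3}$; they also obtain higher-order corrections, which we do not. Zhang (2026) treats all R\'enyi orders for stationary measures with smooth, weak interaction, with the bound $k^3/n^2$ up to logarithms. Lacker, Yeung \& Zhou (2024) allow general interaction matrices, and Arnese \& Lacker (2026) allow nonlinear dependence on the measure. Both use product reference laws. Dependent limits on sparse graphs, without a mean-field term, are studied by Oliveira, Reis \& Stolerman (2020) and Lacker, Ramanan \& Wu (2023).

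Our result is restricted to additive noise, independent initial values and finite horizons. For unbounded drifts we have not determined whether the sub-Gaussian assumption on $\theta$ can be weakened. \hfill$\square$
\end{remark}

\begin{remark}[Sources of the method]
The study of particle systems through their Girsanov density goes back at least to Sznitman (1984). Entropy bounds for the whole system that are uniform in $n$ appear in Ben Arous \& Zeitouni (1999) and Jabin \& Wang (2018). Lemma \ref{lm:global}(b) is close in spirit to the transfer of concentration bounds in Jackson \& Zitridis (2024). Removing some particles and expanding in their influence is the cavity method of spin glass theory; see Talagrand (2011). Here the removed particles remain tied to the others through the chain. Lemma \ref{lm:mix} and the telescoping sums of Steps 3 and 4 deal with this dependence. \hfill$\square$
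\end{remark}

The next statement quantifies the laws of large numbers of DFI, for measurable test functions. Its last assertion addresses the conjecture, in their Remark 3.4, that the limit is unchanged if the boundary particle is replaced by a Brownian motion.

\begin{prop}\label{prop:lln}
Under the assumptions of Proposition \ref{prop:main}{\rm(i)}, for each $k$ there are $c,C>0$ such that the system \eqref{eq:ring} satisfies
\[
\mathbb P\Big(\Big|\frac1n\sum_{i=1}^n\varphi(X^i,\dots,X^{i+k-1})-Q^k(\varphi)\Big|>\frac s{\sqrt n}\Big)\le Ce^{-cs^2}
\]
for all $n\ge k$, $s>0$ and Borel $\varphi:E^k\to[-1,1]$. The same holds if the drift of $X^n$ is replaced by zero.
\end{prop}

\begin{proof}
Work first under $Q$. Let $f(y)=\E[\varphi(X^1,\dots,X^k)\,|\,X^{k+1}=y]$, so that $\mu(f)=Q^k(\varphi)$. As $i$ decreases along a residue class modulo $k$, the variables $\varphi(X^i,\dots,X^{i+k-1})-f(X^{i+k})$ are bounded martingale differences. Azuma's inequality and Lemma \ref{lm:conc}(b) give the bound under $Q$. Reducing the indices modulo $n$ changes the average by at most $2k/n$. Finally, $\E[Z^\emptyset\mathbf 1_A]\le CQ(A)^{1/p'}$ for every event $A$, by Lemma \ref{lm:global}(b).

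If $X^n$ has no drift, only $h^{\emptyset,n}$ changes. It is then bounded by $C(\br{X^n}+\br{X^{n+1}})$, and the proof of Lemma \ref{lm:global}(b) applies as written.
\end{proof}

For Lipschitz drifts we can also drop both density conditions from Proposition 3.3 of DFI, keeping only their second moment assumption.

\begin{prop}\label{prop:pathwise}
In addition to the assumptions of Proposition \ref{prop:wp}, suppose
\[
|a(t,x,y)-a(t,x',y')|+|b(t,x,y)-b(t,x',y')|\le L(\|x-x'\|_t+\|y-y'\|_t).
\]
Let $\oX$ have law $Q$, and let $X$ solve \eqref{eq:ring} with the initial values and Brownian motions of $\oX$. Then $\sum_{i=1}^n\E\|X^i-\oX^i\|_T^2\le C$. In particular, $\sup_nn^{-1/2}\sum_{i=1}^n\E\|X^i-\oX^i\|_T<\infty$.
\end{prop}

\begin{proof}
As in Sznitman (1991) and DFI, subtracting the equations and applying Gronwall's lemma gives
\[
\sum_{i=1}^n\E\|X^i-\oX^i\|_T^2\le C\,\E\|\oX^1-\oX^{n+1}\|_T^2+\frac C{n^2}\sum_{i,j,l=1}^n\int_0^T\gamma_{ijl}(t)\,\dd t,
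\]
where $\gamma_{ijl}=\E[\ob(\oX^i,\oX^j)\cdot\ob(\oX^i,\oX^l)]$. It suffices to show that $|\gamma_{ijl}|\le C2^{-|j-l|}$.

We can write $\oX^j=\Phi(\oX^{j+1},\omega_j)$, where $\Phi$ is the solution map and the $\omega_j=(\oX^j_0,B^j)$ are i.i.d. The computation behind \eqref{eq:V} gives $V(\Phi(y,\omega)-\Phi(y',\omega))\le V(y-y')/4$. Fix $r\ge1$. For each $j$, define $Y^j$ by iterating this recursion $r$ times, with $\oX^{j+r}$ replaced by a fresh independent sample from $\mu$. Then $Y^j\sim\mu$ and $\E\|Y^j-\oX^j\|_T^2\le C16^{-r}$.

If $r=|j-i|\wedge|j-l|\ge1$, then $Y^j$ is independent of $(Y^i,Y^l)$, so the analogue of $\gamma_{ijl}$ for $Y$ vanishes. Thus $|\gamma_{ijl}|\le C4^{-(|j-i|\wedge|j-l|)}$, a bound that is trivial when the exponent is zero. The same holds with $j$ and $l$ exchanged. One of $|j-i|$ and $|l-i|$ is at least $|j-l|/2$, which gives the claim.
\end{proof}

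\section{Optimality of the rate and of the moment condition}\label{sec:sharp}

\subsection{The Ornstein--Uhlenbeck chain}

We use the linear example of DFI. For $u=0$, a Gaussian lower bound was given by Lacker (2023).

\begin{prop}\label{prop:lower}
In \eqref{eq:intro} take $d=1$, $\widetilde b(t,x,y)=y-x$, $\theta=\delta_0$ and $u\in[0,1)$. There is $c=c(u,T)>0$ such that, for all $1\le k\le n$,
\[
\|P^{n,k}-Q^k\|_{\TV}\ge c\,k/n,\qquad H(P^{n,k}|Q^k)\ge2c^2k^2/n^2 .
\]
\end{prop}

\begin{proof}
The chain is centered, and $X^i_T=\sum_{m\ge0}\int_0^Tp_m(T-s)\,\dd B^{i+m}_s$ with $p_m(s)=e^{-s}(us)^m/m!$. Its covariances $\sigma(i-j)$ at time $T$ are nonnegative, and $\sum_{m\in\mathbb Z}\sigma(m)=\int_0^Te^{-2(1-u)s}\dd s\le T$. So $Y=\sum_{i=1}^kX^i_T$ has $0<\mathrm{Var}_Q(Y)\le kT$.

On the cycle the drift matrix is $G+(1-u)\Pi$. Here $G+\mathrm{Id}$ is $u$ times the cyclic shift, and $\Pi$ has all entries $1/n$. Since $G\Pi=\Pi G=-(1-u)\Pi$, the covariance matrix at time $T$ is
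\[
\int_0^Te^{sG}e^{sG^\top}\dd s+\gamma\,\Pi,\qquad\gamma=\int_0^T\big(1-e^{-2(1-u)s}\big)\dd s>0 .
\]
The first matrix has entries $\sum_{m\in\mathbb Z}\sigma(i-j+mn)\ge\sigma(i-j)$. Therefore $\mathrm{Var}_P(Y)/\mathrm{Var}_Q(Y)\ge1+\gamma k/(Tn)$. As $Y$ is centered Gaussian under both laws, the probabilities of $\{Y^2\le\mathrm{Var}_Q(Y)\}$ differ by at least $ck/n$. Pinsker's inequality gives the entropy bound.
\end{proof}

\begin{remark}[A dichotomy of rates]
Suppose that $b=0$ in Proposition \ref{prop:main}, as when $u=1$. Then $Z^\emptyset$ depends only on $X^1,X^n,X^{n+1}$. Apply \eqref{eq:hyper} to $Z^\emptyset-1$ with $v$ in the middle of $[n]$, and use Lemma \ref{lm:global}(b) when $n-k$ is bounded. This gives $H(P^{n,k}|Q^k)\le Ce^{-c(n-k)}$. In the linear example with $k$ fixed, the total variation error is thus exponentially small for $u=1$, and of exact order $1/n$ for every $u<1$. \hfill$\square$
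\end{remark}

\subsection{Non-uniqueness below the second moment}

\begin{prop}\label{prop:nonunique}
Let $d=1$, $a=0$ and $b(t,x,y)=(x_0+y_0)\,\mathrm{sgn}(y_t-y_0)$, so that \eqref{eq:growth} holds. Let $1<\gamma<2$ and $\theta((s,\infty))=s^{-\gamma}$ for $s\ge1$, so that $\theta$ has all moments of order less than $\gamma$. Then \eqref{eq:chain} has two solutions with different laws.
\end{prop}

\begin{proof}
Let $\chi(z)=\E\,\mathrm{sgn}(z+N)$ with $N$ standard normal. The process $X_t=X_0+X_0A_1(t)+A_2(t)+B_t$, together with an independent copy, solves \eqref{eq:chain} if
\[
(A_1,A_2)(t)=\int_0^t\E\Big[(1,X_0)\,\chi\Big(\frac{X_0A_1(s)+A_2(s)}{\sqrt s}\Big)\Big]\dd s .
\]
One solution is $A=0$. The right side is bounded and nondecreasing in $A$, and $\chi(z)\ge\chi(1)(z\wedge1)$ for $z\ge0$.

Choose $m$ with $m-1>(m+\frac12)(\gamma-1)$. For $A(s)=(s^{m+1},s^m)$ and $s\le1$, the two integrands are at least
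\[
\chi(1)s^{m-1/2}\qquad\text{and}\qquad\chi(1)\,\E[X_0;X_0\ge s^{-m-1/2}]\ge\chi(1)s^{(m+1/2)(\gamma-1)} .
\]
These exceed $A_1'(s)$ and $A_2'(s)$ on some interval $(0,t_0]$. Hence $A(\cdot\wedge t_0)$ is a subsolution. The Picard iterates starting from it increase to a solution, for which $\E[X_T-X_0]>0$. For $A=0$ this expectation vanishes.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lm:conc}}

(a) By \eqref{eq:V}, $V(X^i)\le\xi_i+R_0/4+V(X^{i+1})/4$, where the $\xi_i$ are i.i.d.\ and sub-Gaussian. Iterate this inequality. The remainder $4^{-r}V(X^{i+r})$ tends to zero in probability by stationarity. The Cauchy--Schwarz inequality then gives $\br{X^i}^2\le C\sum_{r\ge0}4^{-r}(1+\xi_{i+r})^2$. Hence
\[
\sum_{i\in J}\br{X^i}^2\le C\sum_jw_j(1+\xi_j)^2,\qquad0\le w_j\le1,\quad\sum_jw_j=|J|,
\]
with deterministic weights $w_j$. By independence and Jensen's inequality, the expectation in (a) is at most $(\E e^{C\delta(1+\xi_0)^2})^{|J|}$, which is finite for small $\delta$.

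(b) We use the martingale decomposition of Gordin \& Lif\v sic (1978). By \eqref{eq:harris}, $f-\mu(f)=g-Kg$ with $|g|+|Kg|\le C\br\cdot$. Up to two boundary terms of bounded $\psi_2$ norm, the sum in (b) equals
\[
N=\sum_{j\in J}d_j,\qquad d_j=g(X^j)-Kg(X^{j+1}).
\]
Given $(X^l)_{l>j}$, the variable $d_j$ is centered, and $|d_j|\le C(\br{X^{j+1}}+\xi_j)$. Therefore $\E[e^{sd_j}\,|\,(X^l)_{l>j}]\le\exp(C_1s^2\br{X^{j+1}}^2)$ for all real $s$. With $A=\sum_{j\in J}\br{X^{j+1}}^2$, successive conditioning gives $\E e^{2sN-4C_1s^2A}\le1$. If $4C_1s^2\le\delta$, the Cauchy--Schwarz inequality, (a) and Jensen's inequality yield
\[
\E e^{sN}\le\big(\E e^{4C_1s^2A}\big)^{1/2}\le e^{Cs^2|J|}.
\]
If $4C_1s^2>\delta$, the same final bound follows from (a) and $|sN|\le Cs^2|J|+\delta\sum_{j\in J\cup(J+1)}\br{X^j}^2$. Thus $\|N\|_{\psi_2}\le C\sqrt{|J|}$. \qed

\subsection{Proof of Lemma \ref{lm:mix}}

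By \eqref{eq:harris} and the Markov property, the joint law of $(X^j)_{j\le i}$ and $(X^j)_{j\ge i+r}$ is within $C\lambda^r$ of the product of its marginals in total variation. Split $O$ into the parts $O_-$ below $I$ and $O_+$ above $I$. Both $Q_{I\cup O}$ and $Q_I\otimes Q_O$ are then within $C\lambda^r$ of $Q_{O_-}\otimes Q_I\otimes Q_{O_+}$, so $\|\kappa-1\|_1\le C\lambda^r$. By interpolation, it suffices to bound $\|\kappa\|_{2q}$ uniformly for large $r$.

To do so we exchange the tails of two independent chains at a place where both are small. Let $\sigma_i$ exchange $X^j$ and $\tX^j$ for all $j\le i$. The image of $\widehat Q$ under $\sigma_i$ differs from $\widehat Q$ only in that each particle at site $i$ is driven by the neighbor from the other chain. Its density with respect to $\widehat Q$ is
\[
\Lambda_i=\frac{\dd K(\tX^{i+1},\cdot)}{\dd K(X^{i+1},\cdot)}(X^i)\;\frac{\dd K(X^{i+1},\cdot)}{\dd K(\tX^{i+1},\cdot)}(\tX^i).
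\]
By (G), $\Lambda_i$ is the stochastic exponential $\mathcal E(N)$ of a martingale with quadratic variation $[N]_T\le C_1\Gamma_i$, where
\[
\Gamma_i=\br{X^i}^2+\br{X^{i+1}}^2+\br{\tX^i}^2+\br{\tX^{i+1}}^2
\]
is invariant under $\sigma_i$. Let $m=8q+4$. Since $\Lambda_i^m=\mathcal E(mN)e^{m(m-1)[N]_T/2}$, we have $\widehat\E[\Lambda_i^m;\Gamma_i\le s]\le e^{C_1m^2s}$. H\"older's inequality gives, for every event $A$,
\begin{equation}\label{eq:swap}
\widehat Q\big(\sigma_i^{-1}A\cap\{\Gamma_i\le s\}\big)=\widehat\E\big[\Lambda_i;A\cap\{\Gamma_i\le s\}\big]\le e^{C_1ms}\,\widehat Q(A)^{1-1/m}.
\end{equation}

Fix an integer $l\ge C_1m^2/\delta$. Suppose $A$ does not depend on the coordinates in a gap of $2l$ consecutive sites, and divide the gap into $l$ pairs $\{i,i+1\}$. The event $A'=\sigma_i^{-1}A$ is the same for all these $i$. By Lemma \ref{lm:conc}(a), the probability that $\Gamma_i>s$ for all $l$ pairs is at most $e^{Cl-\delta ls}$. Let $\alpha=\widehat Q(A)>0$ and choose $s=\log(1/\alpha)/(C_1m^2)$. Summing \eqref{eq:swap} over the pairs, we get
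\begin{equation}\label{eq:swap2}
\widehat Q(A')\le l\alpha^{1-2/m}+e^{Cl}\alpha\le C\,\widehat Q(A)^{1-2/m}.
\end{equation}
This also holds for $\alpha=0$, by absolute continuity.

If $r\ge r_q:=2l+1$, there is such a gap, disjoint from $O$, immediately on each side of $I$. Exchanging tails in both gaps exchanges the two copies on $I$ and leaves them unchanged on $O$. Apply \eqref{eq:swap2} twice, starting from $A=\{(\tX^I,X^O)\in A_0\}$. For every Borel set $A_0$ this gives
\[
Q_{I\cup O}(A_0)\le C\,(Q_I\otimes Q_O)(A_0)^{1-4/m}.
\]
Taking $A_0=\{\kappa>z\}$ yields $(Q_I\otimes Q_O)(\kappa>z)\le(C/z)^{m/4}=(C/z)^{2q+1}$. Hence $\|\kappa\|_{2q}\le C$. \qed

\subsection{Proof of Lemma \ref{lm:global}}

(a) For a fixed path $x$, apply Lemma \ref{lm:conc}(b) to the components of $b(t,x,\cdot)/(L\br x)$. Under \eqref{eq:osc}, use $(b(t,x,\cdot)-b(t,x,0))/L$ instead. This covers unions of any bounded number of intervals.

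For $x=X^i$, let $O=\{j\in J:|j-i|\ge r_2\}$, a union of at most three intervals. Lemma \ref{lm:mix} with $I=\{i\}$ and the Cauchy--Schwarz inequality give, for $s>0$,
\[
\E\exp\Big(\frac{|\Delta_O(t,X^i)|^2}{2s^2\br{X^i}^2}\Big)\le\|\kappa\|_2\,\sup_x\Big(\E\exp\frac{|\Delta_O(t,x)|^2}{s^2\br x^2}\Big)^{1/2}.
\]
This is bounded for $s=C\sqrt{|J|}/n$. The set $J\setminus O$ has at most $|J|\wedge2r_2$ sites, and each contributes at most $C\br{X^j}/n$ to $|\Delta_J(t,X^i)|/\br{X^i}$. Under \eqref{eq:osc} both estimates hold without the factor $\br{X^i}$.

(b) The boundary term in $h^{S,n}$ is at most $C(\br{X^1}+\br{X^n}+\br{X^{n+1}})$, so it has bounded $\psi_2$ norm. For the rest, set
\[
\Sigma=\sum_{i=1}^n\br{X^i}^2,\qquad\zeta_i=\frac{\sqrt n\,|\Delta_{S^c}(t,X^i)|}{\br{X^i}},\qquad Y=\sum_{i=1}^n|\Delta_{S^c}(t,X^i)|^2=\sum_{i=1}^n\frac{\br{X^i}^2}n\zeta_i^2 .
\]
By (a), $\|\zeta_i\|_{\psi_2}\le C$. By \eqref{eq:growth}, $Y\le C_2\Sigma$. If $\delta_1C_2\le\delta/2$ and the constant $C_3$ is large, Lemma \ref{lm:conc}(a) gives
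\[
\E[e^{\delta_1Y};\Sigma>C_3n]\le e^{-\delta C_3n/2}\,\E e^{\delta\Sigma}\le1 .
\]
On $\{\Sigma\le C_3n\}$ the weights $\br{X^i}^2/(C_3n)$ sum to at most one, so by convexity
\[
e^{\delta_1Y}\le1+\sum_{i=1}^n\frac{\br{X^i}^2}{C_3n}\,e^{\delta_1C_3\zeta_i^2}.
\]
For small $\delta_1$ the right side has bounded expectation, by the Cauchy--Schwarz inequality. After decreasing $\delta_1$ to absorb the boundary term, we have $\E\exp(\delta_1|h^S_t|^2)\le C$. This is the first assertion.

For the second we let the exponent vary with time, as in Gross (1975). Let $Z_t$ be the density process of $Z^S$, and let $\gamma$ solve
\[
\dot\gamma=-\frac{\gamma^2(\gamma-1)}{2\delta_1},\qquad\gamma(0)=2 .
\]
Then $\gamma$ decreases and stays in $(1,2]$. By It\^o's formula, the drift of $w_t=Z_t^{\gamma(t)}$ is
\[
\frac{\dot\gamma}\gamma\,w\log w+\frac{\gamma(\gamma-1)}2\,w\,|h^S|^2 .
\]
Use Young's inequality $wz\le w\log w+e^z$ with $z=\delta_1|h^S|^2$. The terms in $w\log w$ cancel, so the drift is at most $\delta_1^{-1}\exp(\delta_1|h^S|^2)$. Localization and Fatou's lemma give $\E w_\tau\le1+CT$. The assertion follows with $p=\sqrt{\gamma(T)}$. \qed

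\section*{Bibliography}
{\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

\textsc{Arnese, M. \& Lacker, D.} (2026) Sharp propagation of chaos for mean field Langevin dynamics, control, and games. {\it Preprint} arXiv:2603.10988.

\textsc{Ben Arous, G. \& Zeitouni, O.} (1999) Increasing propagation of chaos for mean field models. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 35} 85--102.

\textsc{Detering, N., Fouque, J.-P. \& Ichiba, T.} (2020) Directed chain stochastic differential equations. {\it Stochastic Process. Appl.} {\bf 130} 2519--2551. Numbering follows arXiv:1805.01962, version dated June 22, 2019.

\textsc{Gordin, M.I. \& Lif\v sic, B.A.} (1978) The central limit theorem for stationary Markov processes. {\it Soviet Math. Dokl.} {\bf 19} 392--394.

\textsc{Gross, L.} (1975) Logarithmic Sobolev inequalities. {\it Amer. J. Math.} {\bf 97} 1061--1083.

\textsc{Hairer, M. \& Mattingly, J.C.} (2011) Yet another look at Harris' ergodic theorem for Markov chains. In {\it Seminar on Stochastic Analysis, Random Fields and Applications VI}, Progr. Probab. {\bf 63} 109--117.

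\textsc{Han, Y.} (2022a) Solving McKean--Vlasov SDEs via relative entropy. arXiv:2204.05709.

\textsc{Han, Y.} (2022b) Entropic propagation of chaos for mean field diffusion with $L^p$ interactions via hierarchy, linear growth and fractional noise. {\it Preprint}.

\textsc{Hess-Childs, E. \& Rowan, K.} (2025) Higher-order propagation of chaos in $L^2$ for interacting diffusions. {\it Probab. Math. Phys.} {\bf 6}. arXiv:2310.09654.

\textsc{Ichiba, T. \& Min, M.} (2024) Smoothness of directed chain stochastic differential equations. {\it Electron. J. Probab.} {\bf 29} 1--28.

\textsc{Jabin, P.-E. \& Wang, Z.} (2018) Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. {\it Invent. Math.} {\bf 214} 523--591.

\textsc{Jackson, J. \& Zitridis, A.} (2024) Concentration bounds for stochastic systems with singular kernels. {\it Preprint}.

\textsc{Karatzas, I. \& Shreve, S.E.} (1991) {\it Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, New York.

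\textsc{Lacker, D.} (2023) Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. {\it Probab. Math. Phys.} {\bf 4} 377--432.

\textsc{Lacker, D., Ramanan, K. \& Wu, R.} (2021) Locally interacting diffusions as Markov random fields on path space. {\it Stochastic Process. Appl.} {\bf 140}. arXiv:1911.01300.

\textsc{Lacker, D., Ramanan, K. \& Wu, R.} (2023) Local weak convergence for sparse networks of interacting processes. {\it Ann. Appl. Probab.} {\bf 33}. arXiv:1904.02585.

\textsc{Lacker, D., Yeung, L.C. \& Zhou, F.} (2024) Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation. arXiv:2409.08882.

\textsc{Mehri, S. \& Stannat, W.} (2019) Weak solutions to Vlasov--McKean equations under Lyapunov-type conditions. arXiv:1901.07778.

\textsc{Oliveira, R.I., Reis, G.H. \& Stolerman, L.M.} (2020) Interacting diffusions on sparse graphs: hydrodynamics from local weak limits. {\it Electron. J. Probab.} {\bf 25}. arXiv:1812.11924.

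\textsc{Sznitman, A.S.} (1984) Nonlinear reflecting diffusion process, and the propagation of chaos and fluctuations associated. {\it J. Funct. Anal.} {\bf 56} 311--336.

\textsc{Sznitman, A.S.} (1991) Topics in propagation of chaos. {\it Lecture Notes in Math.} {\bf 1464} 165--251. Springer, Berlin.

\textsc{Talagrand, M.} (2011) {\it Mean Field Models for Spin Glasses, Volume I}. Springer, Berlin.

\textsc{Tsybakov, A.B.} (2009) {\it Introduction to Nonparametric Estimation}. Springer, New York.

\textsc{Zhang, M.S.} (2026) Sharp propagation of chaos in R\'enyi divergence. {\it Preprint} arXiv:2601.10076.

}
\end{document}
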